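\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\aCUT}{\alpha_{\mathrm{CUT}}}
\newcommand{\aDC}{\alpha_{\mathrm{DI\text{-}CUT}}}
\newcommand{\aAND}{\alpha_{\mathrm{2AND}}}
\newcommand{\aDA}{\alpha_{\mathrm{DI\text{-}CUT+AND}}}
\newcommand{\THRESH}{\mathcal{THRESH}}
\newcommand{\eps}{\varepsilon}

\title{A stronger separation of MAX 2-AND and MAX DI-CUT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brakensiek, Huang, Potechin and Zwick showed that, under the Unique Games Conjecture (UGC), the optimal approximation ratios of MAX 2-AND, MAX DI-CUT and MAX CUT satisfy $\aAND<\aDC<\aCUT$. The best proved bounds have been $0.87414\le\aAND\le0.87435$ and $0.87446\le\aDC\le0.874603$. We improve all four, to
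\[
0.87415\le\aAND\le0.87425\qquad\text{and}\qquad 0.87447\le\aDC\le0.874582 .
\]
This doubles the proved distance between the two ratios and more than halves the uncertainty in $\aAND$. We also show that the separation does not need all patterns of negation. Adding only the monotone constraints $x\land y$ to MAX DI-CUT already lowers its ratio to at most $0.87427$.

The upper bounds require maximizing non-concave sums of bivariate Gaussian probabilities. The sums we use are supermodular after a change of signs, so a global maximum can be certified by inspecting two polygonal paths. The certificates are short and are given in full. The lower bounds come from a sharper analysis of the existing rounding schemes.
\end{abstract}

\section{Introduction}

Goemans and Williamson \cite{GW95} used semidefinite programming (SDP) to approximate MAX CUT within $0.87856\ldots$. By \cite{KKMO07,MOO10}, this is the optimal ratio $\aCUT$ if Khot's Unique Games Conjecture \cite{Kho02} holds. For the directed problem MAX DI-CUT, and for its extension MAX 2-AND to conjunctions of arbitrary literals, Feige and Goemans \cite{FG95} reached $0.859$ and Lewin, Livnat and Zwick \cite{LLZ02} reached about $0.874$. Raghavendra \cite{Rag08} proved that, under UGC, the optimal ratio of each such problem is the integrality ratio of an SDP. His theorem gives no practical way of evaluating it.

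Explicit upper bounds come from the framework of Austrin \cite{Aus10}, who proved $\aAND\le0.87435$. Brakensiek, Huang, Potechin and Zwick \cite{BHPZ23} proved $0.87446\le\aDC\le0.874603$ and $\aAND\ge0.87414$, and so separated the three problems. Brakensiek, Huang and Zwick \cite{BHZ24} then determined the ratios of MAX 2-SAT and of its restrictions to fewer patterns of negation. Recent work on threshold rounding \cite{GHLMM26} gives better ratios on instances of bounded degree. To our knowledge, the four bounds above have not been improved for general instances.

A proof of UGC was announced in September 2026 \cite{Ope26}. We do not use it, and we keep UGC as a hypothesis. Throughout, the optimal ratio of a problem is the supremum of the ratios achievable in polynomial time, and upper bounds on it also assume $\mathrm P\ne\mathrm{NP}$.

\subsection{Our results}

Let $\aDA$ be the optimal ratio when constraints of the forms $x\land\bar y$ and $x\land y$ are allowed, but $\bar x\land\bar y$ is not. This problem lies between MAX DI-CUT and MAX 2-AND.

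\begin{theorem}[Main]\label{thm:main}
Assuming UGC,
\[
\aAND\;\le\;\aDA\;<\;\aDC\;<\;\aCUT .
\]
Moreover, $\aDC-\aAND\ge0.00022$ and $\aDC-\aDA\ge0.0002$.
\end{theorem}

The previous bounds gave $\aDC-\aAND\ge0.00011$ and did not separate $\aDA$ from $\aDC$. Theorem~\ref{thm:main} follows at once from the next three theorems.

\begin{theorem}\label{thm:dicut}
Assuming UGC, $\aDC\le0.874582$.
\end{theorem}

\begin{theorem}\label{thm:and}
Assuming UGC, $\aAND\le0.87425$ and $\aDA\le0.87427$.
\end{theorem}

\begin{theorem}\label{thm:lower}
$\aDC\ge0.87447$ and $\aAND\ge0.87415$.
\end{theorem}

Our hard distributions are adapted from candidates in Appendices B and C of \cite{BHPZ23}. There, numerical optimization suggested $\aDC\le0.8745795$ and $\aAND\le0.874247$. These values were left unproved, and competing local maxima were identified as the obstacle for MAX DI-CUT. Our bounds come within $3\cdot10^{-6}$ of both values, but do not reach them. The new ingredients are a method for proving global optimality, and a modified distribution that avoids $\bar x\land\bar y$.

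The method uses supermodularity, whose role in optimization is classical \cite{Top78}. For a supermodular function, a partial derivative on a monotone path bounds the same derivative on a whole region next to the path. A maximization over four or six thresholds then reduces to one-dimensional inequalities, which we check by evaluating the univariate normal distribution at a few points.

Theorem~\ref{thm:lower} is a smaller step. The schemes of \cite{BHPZ23} were mixed with a little independent rounding in order to handle constraints of tiny SDP value, and the authors expected this to be unnecessary. We prove that it is unnecessary. This theorem relies on their computer-assisted verification; our upper bounds do not.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls the hardness framework, and Section~\ref{sec:paths} develops the certificates. Theorems~\ref{thm:dicut}, \ref{thm:and} and~\ref{thm:lower} are proved in Sections~\ref{sec:dicut}, \ref{sec:and} and~\ref{sec:lower}. Section~\ref{sec:concl} lists open problems.

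\section{Preliminaries}\label{sec:prelim}

\subsection{Configurations and threshold rounding}

We let $+1$ stand for true. For $\sigma,\tau\in\{\pm1\}$, the predicate of \emph{type} $(\sigma,\tau)$ is $(1+\sigma x)(1+\tau y)/4$. The types $(+,-)$, $(+,+)$ and $(-,-)$ are called DI-CUT, AND and NOR. MAX 2-AND allows all three.

The canonical SDP has a unit vector $\mathbf v_0$ for true and a unit vector for each variable. A \emph{configuration} is a type together with a triple $(b,b',b'')$. The \emph{biases} $b,b'$ are the inner products of the two variable vectors with $\mathbf v_0$, and $b''$ is their inner product with each other. The triple must satisfy the triangle inequalities $-1+|b+b'|\le b''\le1-|b-b'|$. Put
\[
\rho=\frac{b''-bb'}{\sqrt{(1-b^2)(1-b'^2)}},
\]
with $\rho=0$ if the denominator vanishes. The configuration is \emph{positive} if $\sigma\tau\rho\ge0$. Its \emph{completeness} is $(1+\sigma b+\tau b'+\sigma\tau b'')/4$.

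Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Let $\Phi_r$ be the joint distribution function of two standard normals with correlation $r$. A $\THRESH^-$ scheme \cite{LLZ02} is given by a function $f:[-1,1]\to\mathbb R$. It projects each vector orthogonally to $\mathbf v_0$, normalizes it, and takes its inner product with a common Gaussian vector. A variable of bias $b$ becomes true if the result is at most $f(b)$. The \emph{soundness} of a configuration, that is, the probability that it is satisfied, is
\[
\Phi_{\sigma\tau\rho}\bigl(\sigma f(b),\tau f(b')\bigr).
\]
Completeness and soundness extend linearly to weighted sets of configurations.

We use the following theorem of Austrin \cite{Aus10}. The version without free negations is \cite[Theorem 2.12]{BHZ24}; see also \cite[Appendix A]{BHPZ23}.

\begin{theorem}\label{thm:austrin}
Let $\mathcal P$ be a set of binary Boolean predicates. Suppose that a finite distribution of positive configurations with types in $\mathcal P$ has completeness $c$, and has soundness at most $s$ under every $\THRESH^-$ scheme. Assuming UGC, for every $\eta>0$ it is NP-hard to approximate MAX CSP$(\mathcal P)$ within $s/c+\eta$.
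\end{theorem}

We leave weights unnormalized, since only $s/c$ matters. Our final inequalities are strict, so the weights may be replaced by nearby rationals.

\subsection{Gaussian probabilities}

With $s=\sqrt{1-r^2}$, we have
\begin{equation}\label{eq:partial}
\frac{\partial}{\partial h}\Phi_r(h,k)=\varphi(h)\,\Phi\Bigl(\frac{k-rh}{s}\Bigr).
\end{equation}
We evaluate $\Phi_r$ by Owen's formula \cite{Owe56}, written as
\begin{equation}\label{eq:owen}
\Phi_r(h,k)=\frac{\Phi(h)+\Phi(k)}2-\frac14+\frac{\arcsin r+U\bigl(h,\frac{k-rh}s\bigr)+U\bigl(k,\frac{h-rk}s\bigr)}{2\pi},
\end{equation}
where
\[
U(h,z)=h\int_0^z\frac{1-e^{-(h^2+y^2)/2}}{h^2+y^2}\,dy .
\]
The integrand is an alternating series in $h^2+y^2$. At every point where we use \eqref{eq:owen}, five terms give $\Phi_r$ with truncation error below $10^{-8}$.

Since $\varphi/\Phi$ is decreasing, we also have:
\begin{equation}\label{eq:ray}
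\text{if $x\le y$ and $p\ge q\ge0$, then }\ \frac{\Phi(x-p\lambda)}{\Phi(y-q\lambda)}\ \text{ is nonincreasing for }\lambda\ge0 .
\end{equation}

\subsection{Arcs}

Given biases $b_i,b_j\in[0,1)$, the \emph{arc} $i\to j$ is the DI-CUT configuration $(b_i,b_j,-1+b_i+b_j)$. It satisfies the triangle inequalities. It is positive, because $\rho=-r_{ij}$ with
\[
r_{ij}=\sqrt{\frac{(1-b_i)(1-b_j)}{(1+b_i)(1+b_j)}} .
\]
Its completeness is $(1-b_j)/2$. Its soundness is $\Phi_{r_{ij}}(t_i,-t_j)$, where $t_i=f(b_i)$. Put $s_{ij}=\sqrt{1-r_{ij}^2}$ and
\[
A_{ij}=\Phi\Bigl(-\frac{t_j+r_{ij}t_i}{s_{ij}}\Bigr),\qquad
B_{ij}=\Phi\Bigl(\frac{t_i+r_{ij}t_j}{s_{ij}}\Bigr).
\]
By \eqref{eq:partial}, the arc contributes $\varphi(t_i)A_{ij}$ to the derivative of the soundness in $t_i$, and $-\varphi(t_j)B_{ij}$ to the derivative in $t_j$. For a loop, $B_{ii}-A_{ii}=2\Phi(t_i/\sqrt{b_i})-1$.

\section{Certifying a global maximum}\label{sec:paths}

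\subsection{Safe paths}

Let $F:\mathbb R^n\to\mathbb R$ be smooth, and write $\partial_iF=\varphi(t_i)\,g_i(t)$. Suppose there are signs $\eps\in\{\pm1\}^n$ such that
\begin{equation}\label{eq:super}
\eps_i\eps_j\,\partial_i\partial_jF\ge0\qquad\text{for all }i\ne j .
\end{equation}
Fix a point $t^*$ and a direction $\delta\in\{\eps,-\eps\}$. The $i$-th \emph{margin} is $m_i=-\delta_ig_i$.

\begin{definition}
A \emph{$\delta$-path} is a polygonal path $\gamma$ with $\gamma(0)=t^*$ along which every $\delta_i\gamma_i$ is nondecreasing. It is \emph{safe} if, for all $i$ and $\lambda$,
\[
J_i(\lambda):=\int_0^\lambda m_i(\gamma(u))\,\varphi(\gamma_i(u))\,|\gamma_i'(u)|\,du\;\ge\;0 .
\]
\end{definition}

In particular, a path is safe if $m_i\ge0$ whenever coordinate $i$ moves.

\begin{lemma}\label{lem:paths}
Suppose that for both $\delta=\eps$ and $\delta=-\eps$, and for every $M$, some safe $\delta$-path ends at a point with $\delta_it_i\ge M$ for all $i$. Then $t^*$ is a global maximum of $F$.
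\end{lemma}

\begin{proof}
After changing the signs of coordinates, we may take $\eps=(1,\dots,1)$. Write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum.

Let $y\ge t^*$, and take a safe $\eps$-path $\gamma$ that ends above $y$. Let $\lambda_i$ be the first time at which $\gamma_i=y_i$. The path $\gamma\wedge y$ runs from $t^*$ to $y$, and its $i$-th coordinate stops at time $\lambda_i$. Before that time, $\gamma\wedge y$ agrees with $\gamma$ in coordinate $i$ and is no larger in the others. So \eqref{eq:super} gives $\partial_iF(\gamma\wedge y)\le\partial_iF(\gamma)$, and
\[
F(y)-F(t^*)=\sum_i\int_0^{\lambda_i}\partial_iF(\gamma\wedge y)\,\gamma_i'\,du\;\le\;-\sum_iJ_i(\lambda_i)\;\le\;0 .
\]
The same argument for $-\eps$ shows that $F(y)\le F(t^*)$ when $y\le t^*$.

Finally, \eqref{eq:super} implies that $F$ is supermodular. Hence every $x$ satisfies
\[
F(x)+F(t^*)\le F(x\vee t^*)+F(x\wedge t^*)\le2F(t^*).\qedhere
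\]
\end{proof}

\subsection{Checking a segment}

Parametrize a segment by $\lambda\in[0,1]$. In our applications, a margin restricted to the segment has the form
\[
m(\lambda)=a_0+\sum_ka_k\Phi(z_k(\lambda))
\]
with each $z_k$ affine. Since $\Phi''(z)=-z\varphi(z)$, we have $m''\le\kappa$ for any $\kappa\ge0$ such that
\begin{equation}\label{eq:kappa}
\kappa\;\ge\;\sum_k\bigl(z_k(1)-z_k(0)\bigr)^2\max_{z\text{ between }z_k(0)\text{ and }z_k(1)}\bigl(-a_k\,z\,\varphi(z)\bigr).
\end{equation}
Each maximum is attained at an endpoint or at $z=\pm1$.

\begin{lemma}\label{lem:segment}
For $\lambda\in[0,1]$,
\begin{equation}\label{eq:chord}
m(\lambda)\ge(1-\lambda)m(0)+\lambda m(1)-\tfrac\kappa2\lambda(1-\lambda).
\end{equation}
Consequently, $m\ge0$ on the whole segment if
\begin{equation}\label{eq:test}
m(0)\ge0,\qquad m(1)\ge0,\qquad\sqrt{m(0)}+\sqrt{m(1)}\ge\sqrt{\kappa/2}.
\end{equation}
\end{lemma}

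\begin{proof}
The difference of the two sides of \eqref{eq:chord} is concave and vanishes at $0$ and $1$. For the second claim, divide \eqref{eq:chord} by $\lambda(1-\lambda)$ and apply Cauchy--Schwarz in the form
$\frac{m(0)}\lambda+\frac{m(1)}{1-\lambda}\ge\bigl(\sqrt{m(0)}+\sqrt{m(1)}\bigr)^2$.
\end{proof}

\paragraph{Reading the tables.} Each path starts at a critical point $t^*$, where all margins are exactly $0$. It then visits the listed points in order. An entry $m\ (\kappa)$ in column $i$ gives a lower bound on $m_i$ at that point, and a value of $\kappa$ satisfying \eqref{eq:kappa} on the segment that ends there. Both are in units of $10^{-4}$ and are rounded in the safe direction. A dash means that the coordinate does not move on that segment. The entries need only values of $\Phi$ and $\varphi$; no interval arithmetic software is involved.

\subsection{Completing a path}

After its last listed point, a path must be continued until every coordinate is arbitrarily far out. In our applications $g_i$ is nonincreasing in $t_i$. So if coordinate $i$ alone moves in direction $\delta_i$, then $m_i$ does not decrease. We say that we \emph{release} $t_i$ when we move it alone in this way for an arbitrarily long distance.

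It suffices to check $m_i\ge0$ at the start of the release. By \eqref{eq:super}, we may do the check with the previously released coordinates at their infinite limits, since this is the worst case. Twice we move two coordinates together, and then we use \eqref{eq:ray}.

\section{The upper bound for MAX DI-CUT}\label{sec:dicut}

\subsection{The distribution}

We use the shape of the distribution with three pairs of biases in \cite[Appendix B]{BHPZ23}. Let
\[
(b_1,b_2,b_3)=(0.139,\ 0.176,\ 0.202),\qquad t^*=(0.149,\ 0.189,\ 0.219).
\]
There are eight configurations, all of type DI-CUT.
\begin{itemize}
\item The arcs $2\to2$, $2\to3$ and $3\to1$, with weights $w_{22}$, $w_{23}$ and $w_{31}=1$.
\item For each of these arcs $i\to j$, its flip $(-b_j,-b_i,-1+b_i+b_j)$, with the same weight.
\item The configurations $(b_1,-b_2,-\frac{11}{16})$ and $(b_2,-b_1,-\frac{11}{16})$, each with weight $w_\times$.
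\end{itemize}
The last two satisfy the triangle inequalities. They are positive, since $\rho=-r_\times$ with
\[
r_\times=\frac{11/16-b_1b_2}{\sqrt{(1-b_1^2)(1-b_2^2)}} .
\]
Write $t_i=f(b_i)$ and $t_i'=-f(-b_i)$. The soundness is
\[
F(t,t')=\sum_{i\to j}w_{ij}\bigl[\Phi_{r_{ij}}(t_i,-t_j)+\Phi_{r_{ij}}(t_i',-t_j')\bigr]
+w_\times\bigl[\Phi_{r_\times}(t_1,t_2')+\Phi_{r_\times}(t_2,t_1')\bigr].
\]
Condition \eqref{eq:super} holds if both $t$ and $t'$ get the signs $\eps=(1,1,-1)$. Our paths stay on the diagonal $t=t'$, where $t_i$ and $t_i'$ have the same margin. Put $C_{ij}=\Phi\bigl((t_j-r_\times t_i)/\sqrt{1-r_\times^2}\bigr)$. On the diagonal,
\begin{align*}
g_1&=w_\times C_{12}-B_{31},\\
g_2&=w_{23}A_{23}+w_\times C_{21}-w_{22}(B_{22}-A_{22}),\\
g_3&=A_{31}-w_{23}B_{23}.
\end{align*}
We \emph{define} $w_\times$, $w_{23}$ and $w_{22}$ by the equations $g_1(t^*)=g_3(t^*)=g_2(t^*)=0$. Table~\ref{tab:dicut} gives their values.

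\begin{table}[ht]
\centering
\begin{tabular}{c|cccc}
 & $r$ & completeness & soundness at $t^*$ & weight\\\hline
$2\to2$ & 0.7006803 & 0.412 & 0.3603508 & 2.26640\\
$2\to3$ & 0.6820389 & 0.399 & 0.3488026 & 0.49139\\
$3\to1$ & 0.7084169 & 0.4305 & 0.3763839 & 1\\
$\times$ & 0.6801527 & 0.500625 & 0.4379558 & 1.23666
\end{tabular}
\caption{The MAX DI-CUT distribution. Each row stands for two configurations. Completeness is exact, $r$ and soundness are within $10^{-7}$, and weights are within $10^{-5}$.}\label{tab:dicut}
\end{table}

\subsection{The best threshold function}

\begin{lemma}\label{lem:dicut}
The point $(t^*,t^*)$ is a global maximum of $F$.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{c|rrr|rrr}
$\delta$ & $t_1$ & $t_2$ & $t_3$ & $m_1\ (\kappa)$ & $m_2\ (\kappa)$ & $m_3\ (\kappa)$\\\hline
$\eps$ & $0.6$ & $0.3$ & $-0.33$ & 75 (0) & 390 (240) & 360 (130)\\
 & $1.8$ & $0.55$ & $-1.75$ & 290 (1000) & 1540 (5900) & 1200 (380)\\\hline
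$-\eps$ & $-0.25$ & $0.09$ & $0.7$ & 190 (160) & 1025 (1200) & 195 (0)\\
 & $-1$ & $0$ & $1.65$ & 1085 (330) & 1120 (4650) & 550 (0)
\end{tabular}
\caption{The two paths for MAX DI-CUT.}\label{tab:dicutpath}
\end{table}

\begin{proof}
Every entry of Table~\ref{tab:dicutpath} passes the test \eqref{eq:test}. It remains to complete the two paths.

For $\delta=\eps$, continue along $(t_1+\lambda,t_2,t_3-\lambda)$. To three decimals, the arguments of $\Phi$ along this ray are
\[
\begin{array}{ll}
C_{12}:\ -0.920-0.928\lambda,\qquad & B_{31}:\ -0.673-0.413\lambda,\\
B_{23}:\ -0.880-0.933\lambda, & A_{31}:\ -0.794-0.413\lambda .
\end{array}
\]
By \eqref{eq:ray}, the ratios $C_{12}/B_{31}$ and $B_{23}/A_{31}$ do not increase. So $m_1$ and $m_3$ stay nonnegative. Then release $t_2$. This is allowed because $w_{22}(B_{22}-A_{22})>1.83$ at $t_2=0.55$, while $w_{23}+w_\times<1.73$.

For $\delta=-\eps$, release $t_3$, $t_1$ and $t_2$ in this order. For $t_3$, the table gives $m_3>0$. For $t_1$, we have $w_\times C_{12}>1.01>B_{31}$. For $t_2$, the loop term vanishes at $t_2=0$, so $m_2=g_2\ge0$.

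Lemma~\ref{lem:paths} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dicut}]
For each row of Table~\ref{tab:dicut}, subtract $0.874582$ times the completeness from the soundness. In units of $10^{-7}$, the results are $230.2$, $-1556.2$, $-1236.5$ and $1181.9$. Their weighted sum is less than $-17$, and rounding in the table changes it by less than $6$. By Lemma~\ref{lem:dicut}, every $\THRESH^-$ scheme therefore has soundness less than $0.874582$ times the completeness. Apply Theorem~\ref{thm:austrin}.
\end{proof}

\section{The upper bounds for MAX 2-AND}\label{sec:and}

\subsection{Two distributions}

Let $b_0=0$ and
\[
(b_1,b_2,b_3,b_4)=(0.315,\ 0.072,\ 0.249,\ 0.165),\qquad t^*=(0.352,\ 0.078,\ 0.274,\ 0.178).
\]
Both distributions contain the arcs
\[
4\to4,\qquad4\to3,\qquad3\to2,\qquad2\to1,\qquad1\to0 .
\]
Each has one more arc, of small weight, whose purpose is to penalize large values of $t_1$. Distribution I uses $0\to1$, as in \cite[Appendix C]{BHPZ23}. Distribution II uses $4\to1$ instead.

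Next we split the arcs that involve the bias $0$. Half of the weight of $1\to0$ is moved to the AND configuration $(b_1,0,1-b_1)$. Half of the weight of $0\to1$ is moved to the NOR configuration $(0,b_1,1-b_1)$. Each new configuration is positive and has the same completeness as the arc it came from. Its soundness is that of the arc with $t_0$ replaced by $-t_0$. Note that Distribution II contains no NOR configuration.

For $0<r<1$ and any $h$, the derivative of $\Phi_r(h,t_0)+\Phi_r(h,-t_0)$ in $t_0$ is
\[
\varphi(t_0)\Bigl[\Phi\Bigl(\frac{h-rt_0}s\Bigr)-\Phi\Bigl(\frac{h+rt_0}s\Bigr)\Bigr],
\]
whose sign is opposite to that of $t_0$. So $t_0=0$ is optimal, and the soundness is at most
\[
F(t_1,t_2,t_3,t_4)=\sum_{i\to j}w_{ij}\,\Phi_{r_{ij}}(t_i,-t_j),\qquad t_0=0 .
\]
Condition \eqref{eq:super} holds with $\eps=(1,-1,1,-1)$, and
\begin{align*}
g_1&=w_{10}A_{10}-w_{21}B_{21}-w_{01}B_{01}-w_{41}B_{41},\\
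g_2&=w_{21}A_{21}-w_{32}B_{32},\\
g_3&=w_{32}A_{32}-w_{43}B_{43},\\
g_4&=w_{43}A_{43}+w_{41}A_{41}-w_{44}(B_{44}-A_{44}).
\end{align*}
Set $w_{32}=1$. Set $(w_{01},w_{41})=(0.075,0)$ in Distribution I and $(w_{01},w_{41})=(0,0.13)$ in Distribution II. The other four weights are defined by $g(t^*)=0$. They are listed in Table~\ref{tab:and}.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc|cc}
 & $r$ & completeness & soundness at $t^*$ & weight in I & weight in II\\\hline
$1\to0$ & 0.7217427 & 0.5 & 0.4372597 & 4.48290 & 4.59920\\
$2\to1$ & 0.6715201 & 0.3425 & 0.2992754 & 2.33509 & 2.33509\\
$3\to2$ & 0.7214651 & 0.464 & 0.4053903 & 1 & 1\\
$4\to3$ & 0.6564763 & 0.3755 & 0.3282266 & 0.50596 & 0.50596\\
$4\to4$ & 0.7167382 & 0.4175 & 0.3650594 & 0.45133 & 0.55888\\
$0\to1$ & 0.7217427 & 0.3425 & 0.2996788 & 0.075 & 0\\
$4\to1$ & 0.6110302 & 0.3425 & 0.2999745 & 0 & 0.13
\end{tabular}
\caption{Distributions I and II, with the same accuracy as in Table~\ref{tab:dicut}.}\label{tab:and}
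\end{table}

\subsection{The distribution without NOR}

We start with Distribution II, which is the easier one.

\begin{lemma}\label{lem:II}
For Distribution II, $t^*$ is a global maximum of $F$.
\end{lemma}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|rrrr|rrrr}
$\delta$ & $t_1$ & $t_2$ & $t_3$ & $t_4$ & $m_1\ (\kappa)$ & $m_2\ (\kappa)$ & $m_3\ (\kappa)$ & $m_4\ (\kappa)$\\\hline
$\eps$ & $0.484$ & $-0.2$ & $0.588$ & $0.108$ & 27 (0) & 44 (82) & 31 (0) & 111 (212)\\
 & $0.689$ & $-0.6$ & $1.045$ & $0.045$ & 31 (0) & 48 (175) & 96 (0) & 133 (425)\\
 & $1.018$ & $-1.2$ & $1.74$ & $0$ & 57 (135) & 76 (390) & 48 (0) & 180 (880)\\
 & $1.46$ & $-2$ & $2.85$ & $0$ & 155 (730) & 415 (1420) & 345 (0) & --\\
 & $1.9$ & $-2.7$ & $3.8$ & $0$ & 740 (400) & 615 (440) & 290 (0) & --\\\hline
$-\eps$ & $0.25$ & $0.3$ & $0.025$ & $0.24$ & 178 (285) & 30 (0) & 26 (24) & 41 (0)\\
 & $0.03$ & $0.9$ & $-0.71$ & $0.53$ & 585 (2400) & 73 (0) & 175 (65) & 620 (0)\\
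 & $-0.18$ & $2$ & $-2.18$ & $0.95$ & 2075 (9200) & 73 (150) & 1350 (100) & 119 (2400)
\end{tabular}
\caption{The two paths for Distribution II.}\label{tab:II}
\end{table}

\begin{proof}
Every entry of Table~\ref{tab:II} passes \eqref{eq:test}.

For $\delta=\eps$, release $t_3,t_2,t_1,t_4$ in this order. The four conditions at the last listed point are as follows. The table gives $m_3>0$. Next, $w_{21}A_{21}>1.05>B_{32}$. Next, $w_{41}B_{41}>0.12>0.11>w_{10}A_{10}$. Finally, $g_4\ge0$ because $t_4=0$.

For $\delta=-\eps$, continue along $(t_1,t_2+\lambda,t_3-\lambda,t_4)$. The arguments of $\Phi$ are
\[
\begin{array}{ll}
A_{21}:\ -1.570-0.906\lambda,\qquad & B_{32}:\ -1.064-0.402\lambda,\\
B_{43}:\ -0.638-0.870\lambda, & A_{32}:\ -0.617-0.402\lambda .
\end{array}
\]
By \eqref{eq:ray}, $m_2$ and $m_3$ stay nonnegative. Then release $t_4$, using
\[
w_{44}(B_{44}-A_{44})>0.548>0.546>w_{43}+w_{41}A_{41}.
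\]
Last, release $t_1$, using $w_{10}A_{10}>2.6>w_{21}+w_{41}$. Lemma~\ref{lem:paths} now applies.
\end{proof}

\subsection{The distribution with NOR}

For Distribution I, the margin $m_3$ becomes negative on part of each path. This happens only where $|t_3|$ is large, so the factor $\varphi(t_3)$ keeps the loss in $J_3$ small.

\begin{lemma}\label{lem:I}
For Distribution I, $t^*$ is a global maximum of $F$.
\end{lemma}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|rrrr|rrrr}
$\delta$ & $t_1$ & $t_2$ & $t_3$ & $t_4$ & $m_1\ (\kappa)$ & $m_2\ (\kappa)$ & $m_3\ (\kappa)$ & $m_4\ (\kappa)$\\\hline
$\eps$ & $0.4353$ & $-0.1$ & $0.478$ & $0.127$ & 4 (0) & 19 (35) & 26 (0) & 46 (83)\\
 & $0.56$ & $-0.35$ & $0.765$ & $0.075$ & 6 (0) & 12 (70) & 82 (0) & 47 (160)\\
 & $0.719$ & $-0.65$ & $1.1$ & $0.035$ & 7 (0) & 17 (85) & 81 (0) & 34 (215)\\
 & $0.857$ & $-0.9$ & $1.378$ & $0.01$ & 4 (0) & 22 (56) & 29 (0) & 78 (125)\\
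 & $1.1135$ & $-1.35$ & $1.89$ & $0$ & 12 (10) & 35 (192) & $-117$ (0) & 30 (315)\\
 & $1.431$ & $-1.9$ & $2.6$ & $0$ & 51 (200) & 117 (470) & $-142$ (0) & --\\
 & $1.71$ & $-2.4$ & $3.4$ & $0$ & 112 (395) & 515 (615) & 350 (0) & --\\
 & $2.1$ & $-3$ & $4.2$ & $0$ & 465 (200) & 610 (160) & 228 (0) & --\\\hline
$-\eps$ & $0.25$ & $0.3$ & $0.022$ & $0.246$ & 162 (285) & 13 (0) & 27 (22) & 10 (0)\\
 & $0.105$ & $0.7$ & $-0.483$ & $0.41$ & 184 (1070) & 15 (0) & 279 (40) & 6 (0)\\
 & $-0.007$ & $1.15$ & $-1.088$ & $0.69$ & 246 (1500) & 21 (0) & 523 (10) & 60 (0)\\
 & $-0.058$ & $1.6$ & $-1.733$ & $1.27$ & 196 (1400) & 29 (0) & 184 (20) & 34 (0)\\
 & $-0.08$ & $2.1$ & $-2.455$ & $2.34$ & 268 (940) & 24 (65) & $-1042$ (780) & 17 (5)
\end{tabular}
\caption{The two paths for Distribution I.}\label{tab:I}
\end{table}

\begin{proof}
In Table~\ref{tab:I}, the margins $m_1,m_2,m_4$ pass \eqref{eq:test} on every segment on which their coordinate moves. The margin $m_3$ passes it on the first four segments of each path. Suppose that on one of these segments $t_3$ goes from $a$ to $a'$. Since $m_3\ge0$ there, integrating \eqref{eq:chord} shows that $J_3$ increases by at least
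\begin{equation}\label{eq:credit}
|a'-a|\,\min\{\varphi(a),\varphi(a')\}\Bigl(\frac{m_3(0)+m_3(1)}2-\frac\kappa{12}\Bigr).
\end{equation}

\emph{The direction $\eps$.} Release $t_3,t_2,t_1,t_4$ in this order. At the last listed point we have $m_3>0$, then $w_{21}A_{21}>1.05>B_{32}$, then $w_{10}A_{10}<0.065<0.073<w_{01}B_{01}$, and finally $t_4=0$. So all four releases have nonnegative margins.

By \eqref{eq:credit}, the first four segments add at least $0.9$, $4.6$, $5.9$ and $2.3$ to $J_3$, in units of $10^{-4}$. The total is $13.7$. From then on $t_3\ge1.378$, and $m_3\ge-0.0142$ by \eqref{eq:chord}. So the later loss is at most
\[
0.0142\,\Phi(-1.378)<12\cdot10^{-4}.
\]
Hence $J_3\ge0$ throughout.

\emph{The direction $-\eps$.} Release $t_4,t_2,t_1,t_3$ in this order. For $t_4$ and $t_2$ the table gives positive margins, and $g_2$ does not depend on $t_4$. For $t_1$, we have
\[
w_{10}A_{10}-w_{01}B_{01}>2.35>w_{21}.
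\]
During the release of $t_3$ we use only $m_3=g_3\ge-w_{43}>-0.506$.

By \eqref{eq:credit}, the second, third and fourth segments add at least $26$, $53$ and $20$ to $J_3$, again in units of $10^{-4}$. The total is $99$. On the fifth segment, \eqref{eq:chord} gives $m_3\ge-0.1042-0.078/8>-0.114$. So the loss on that segment and in the release is at most
\[
0.114\,\bigl(\Phi(-1.733)-\Phi(-2.455)\bigr)+0.506\,\Phi(-2.455)<76\cdot10^{-4}.
\]
Again $J_3\ge0$ throughout. Both paths are safe, and Lemma~\ref{lem:paths} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:and}]
For each row of Table~\ref{tab:and}, subtract $\alpha$ times the completeness from the soundness. In units of $10^{-7}$, the results are
\[
\begin{array}{c|rrrrrrr}
\alpha & 1\to0 & 2\to1 & 3\to2 & 4\to3 & 4\to4 & 0\to1 & 4\to1\\\hline
0.87425 & 1347 & -1552.25 & -2617 & -542.75 & 600.25 & 2481.75 & \\
0.87427 & 1247 & -1620.75 & -2709.8 & -617.85 & 516.75 & & 5370.25
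\end{array}
\]
With the weights of Distribution I, the first row sums to less than $-20$. With the weights of Distribution II, the second row sums to less than $-84$. Rounding in Table~\ref{tab:and} changes either sum by less than $10$.

By Lemmas~\ref{lem:I} and~\ref{lem:II}, every $\THRESH^-$ scheme has ratio below $0.87425$ on Distribution I and below $0.87427$ on Distribution II. Distribution II uses only the types DI-CUT and AND. Theorem~\ref{thm:austrin} gives both claims.
\end{proof}

\section{The lower bounds}\label{sec:lower}

A $\THRESH$ scheme is a distribution over $\THRESH^-$ schemes. If its functions are odd, it can treat every MAX 2-AND constraint as a DI-CUT constraint on literals. We use the following computer-assisted result.

\begin{theorem}[{\cite[Lemmas 4.5 and 5.1, Tables 1 and 2]{BHPZ23}}]\label{thm:schemes}
There is a $\THRESH$ scheme with ratio at least $0.87447$ on all DI-CUT configurations of completeness at least $10^{-6}$. There is also one, made of odd functions, with ratio at least $0.87415$ on these configurations. Each scheme uses, with probability more than $0.99$, a function $f_1$ that is $2.5$-Lipschitz and satisfies $|f_1|\le1.61$.
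\end{theorem}

The last sentence is read off the tables in \cite{BHPZ23}, which list the piecewise linear functions $f_1$. It is enough to handle the remaining configurations.

\begin{lemma}\label{lem:small}
Let $f$ be $2.5$-Lipschitz with $|f|\le1.61$. Every DI-CUT configuration of completeness $c<10^{-6}$ has soundness at least $c$ under $f$.
\end{lemma}

\begin{proof}
We may assume $c>0$. Put $h=f(b)$, $k=f(b')$ and $s=\sqrt{1-\rho^2}$. With $X,Z$ independent standard normals, the soundness is
\[
S=\Pr[X\le h,\ \rho X+sZ\ge k].
\]
It decreases with $\rho$. So if $\rho\le\frac12$, then
\[
S\ge\Pr[-2\le X\le-1.61]\,\Pr[Z\ge3.02]>3\cdot10^{-5}>c .
\]

Now let $\rho>\frac12$. Put $p=\frac12\sqrt{(1+b)(1-b')}$ and $q=\frac12\sqrt{(1-b)(1+b')}$. Both are positive, and $p+q\le1$ by Cauchy--Schwarz. We have $c=p(p-\rho q)$, so $p>\rho q$. A triangle inequality gives $q(q-\rho p)\ge0$, so $q\ge\rho p$. It follows that $\rho<1$, that $c\le p^2s^2\le s^2$, and that
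\[
\frac{|b-b'|}2=|p^2-q^2|\le\frac{1-\rho}{1+\rho}(p+q)^2\le\frac{s^2}{2.25}.
\]
Therefore
\[
k-\rho h\le2.5\,|b-b'|+1.61(1-\rho)\le3.3s^2 .
\]
So the constraint is satisfied whenever $h-s/4\le X\le h$ and $Z\ge3.3s+1/4$. Since $s<0.867$, the density of $X$ on this interval is at least $\varphi(1.83)>0.074$. Thus
\[
S\ge0.0185\,s\,\Phi(-3.3s-0.25).
\]
If $s\ge0.1$, this is at least $0.00185\,\Phi(-3.12)>10^{-6}>c$. If $s<0.1$, it is at least $0.005s$, while $c\le\min\{10^{-6},s^2\}\le0.001s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:small}, both schemes of Theorem~\ref{thm:schemes} have ratio at least $0.99$ on configurations of completeness below $10^{-6}$. So they achieve $0.87447$ and $0.87415$, respectively, on all configurations. Solving the SDP to arbitrary precision and rounding with these schemes proves the theorem.
\end{proof}

\section{Conclusion}\label{sec:concl}

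Under UGC, $\aAND$ now lies in an interval of length $10^{-4}$, and a single monotone predicate suffices to make MAX DI-CUT strictly harder. Two questions remain.

\textbf{The role of NOR.} Both $\aAND$ and $\aDA$ lie in $[0.87415,\,0.87427]$. Are they equal? In Distribution I, the NOR constraints carry less than half a percent of the weight.

\textbf{The exact ratios.} We have not determined $\aAND$ or $\aDC$, and we have not shown that $\THRESH$ schemes are optimal for these problems, as conjectured in \cite{BHPZ23}. Are there distributions, arbitrarily close to the hardest, whose soundness satisfies \eqref{eq:super}? If so, certificates like ours might give upper bounds of any desired accuracy.

\end{document}
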